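\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\rH}{\widetilde{H}_*}

\begin{document}

\title[Loop space retracts of low rank complexes]
{Two double cosets and the loop space retracts of low rank $p$-local complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $p$-local suspension whose homology has low rank and lies in degrees of a single
parity. Beben and Wu proved that $\Omega\Sigma X$ retracts onto the loops on arbitrarily high
suspensions of $X$. We give a short proof of their theorem that treats both parities at once and
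includes the case of rank $p$. Their calculations with Lie brackets are replaced by a count over
the two double cosets of $S_\ell$ in $S_{\ell+1}$. The retraction is then written down and checked
in homology, so no decomposition theorem for $\Omega\Sigma X$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

A retract of a loop space contributes a direct summand to each of its homotopy groups. Serre's
splitting of the loops on an even sphere~\cite{Serre} and the work of Cohen, Moore and Neisendorfer
on Moore spaces~\cite{CMN} are the classical uses of this principle. For a general suspension $X$,
Wu~\cite[Theorem 1.6]{Wu} split off from $\Omega\Sigma X$ products of spaces $\Omega\Sigma L_k(X)$,
where $L_k(X)$ is a retract of the smash power $X^{(k)}$ that carries the Lie elements of length $k$.
Beben and Wu~\cite{BW} found that in low rank one of the spaces $L_k(X)$ retracts onto a suspension
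of $X$ itself. Our purpose is to give a simpler proof of their main result. Throughout, $p$ is an
odd prime.

\begin{theorem}[Beben, Wu]\label{main}
Let $X$ be the $p$-localization of a suspended $CW$-complex of finite type. Suppose that
$\rH(X;\Fp)$ has dimension $\ell$ and lies entirely in even degrees or entirely in odd degrees.
Write $M$ for the sum of the degrees of a homogeneous basis, and put
\[
b_0=0,\qquad b_i=(\ell+1)b_{i-1}+M.
\]
Then the following hold for every $i\geq 1$.
\begin{enumerate}
\item[(i)] If $1<\ell<p-1$, then $\Omega\Sigma^{b_i+1}X$ is a homotopy retract of $\Omega\Sigma X$.
\item[(ii)] If $\ell=p$, then $\Omega\Sigma X$ has a homotopy retract $\Omega\Sigma Y_i$ with
$\rH(Y_i;\Fp)\cong\rH(\Sigma^{b_i}X;\Fp)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Finite type is a standing assumption in \cite[Section 5]{BW}, and (i) needs it. The wedge of $S^3$
with a Moore space $M(\Z/p^\infty,2)$ has $\ell=2$ and $M=6$, but $\Omega S^{10}$ is not rationally
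a retract of $\Omega S^4$.
\end{remark}

The proof in \cite{BW} has two substantial inputs. The first is an identity between the Lie bracket
and the antisymmetrizer, stated below as Theorem~\ref{identity}. There one shows that the two sides
are proportional, and then finds the constant through four lemmas that expand brackets by induction
and by cases. Here the identity comes from two features of the bracket that can be read off from its
definition, together with the fact that $S_\ell$ has only two double cosets in $S_{\ell+1}$.

The second input is Wu's product decomposition, which is proved by commutator calculus in the groups
$[X^n,\Omega\Sigma X^{(k)}]$. We replace it by a short computation in homology,
Proposition~\ref{hopf}. The spaces $L_k(X)$ and the Dynkin--Specht--Wever theorem then play no
part. The only results quoted are textbook facts about co-$H$-spaces and the James construction,
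and the theorems of Hurewicz and Whitehead.

Several ingredients come from earlier work. The statement of Theorem~\ref{identity}, the vanishing
of the sign character on long brackets, the use of telescopes and the final iteration are taken from
\cite{BW}. Reduction to double cosets is a standard device of representation theory. Pairing a
Samelson product with a James--Hopf map is the method of Cohen and Wu~\cite{CW,Wu}.
Proposition~\ref{hopf} is a homological form of \cite[Corollary 1.2]{Wu}, and Wu attributes the
homological viewpoint to Cohen and Taylor~\cite{CT}; we claim no novelty for its statement. The
retraction criterion implicit in Proposition~\ref{step} appears in \cite[Lemma 3.3]{HLWY}, where it
is deduced from Wu's decomposition.

Chen and Wu~\cite{ChW} proved a $2$-primary analogue of Theorem~\ref{main} for two-cell complexes,
again using a product decomposition. Also, \cite[Remark 1.4]{BW} reports a later and more elegant
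proof, of a stronger result, for complexes with only odd dimensional cells. We have not been able
to consult that work. As described there, it does not cover the even half of Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

Let $R=\Z_{(p)}$. In this section and the next, $V$ is a free graded $R$-module of rank $\ell\geq2$.
It has a basis $v_1,\dots,v_\ell$ whose degrees have a common parity and add up to $M$. We put
$\varepsilon=(-1)^{|v_1|}$ and $k=\ell+1$.

The group $S_k$ acts on the left of $V^{\otimes k}$ by permuting factors \emph{without signs}, and
$S_\ell\subset S_k$ is the subgroup fixing the last position. Let
\[
s=\sum_{\sigma\in S_\ell}\sgn(\sigma)\sigma,\qquad
\omega=s(v_1\otimes\cdots\otimes v_\ell)\in V^{\otimes\ell}.
\]
For $\rho\in S_\ell$ we have $\rho s=s\rho=\sgn(\rho)s$, so $s^2=\ell!\,s$. An antisymmetrizer kills
every tensor in which a basis element is repeated. Hence the image of $s$ on $V^{\otimes\ell}$ is
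the line $R\omega$, of degree $M$, and its image on $V^{\otimes k}$ is
$\omega\otimes V\cong\Sigma^MV$.

Let $\beta$ be the endomorphism of $V^{\otimes k}$ given by the iterated graded commutator
\[
\beta(x_1\otimes\cdots\otimes x_k)=[x_1,[x_2,\dots,[x_{k-1},x_k]\cdots]].
\]
For $x\in V$ and $y\in V^{\otimes(j-1)}$ we have $[x,y]=x\otimes y-\varepsilon^{j-1}y\otimes x$.
So $\beta$ is the action of
\begin{equation}\label{product}
\beta=(1-\varepsilon^{k-1}z_k)\cdots(1-\varepsilon^2z_3)(1-\varepsilon z_2)\in\Z[S_k],
\end{equation}
where $z_j$ is the $j$-cycle that moves the $j$th factor from the right to the last position.

\begin{theorem}[{cf.\ \cite[Theorems 2.2 and 2.3]{BW}}]\label{identity}
As operators on $V^{\otimes k}$,
\[
s\beta s=c\,s,\qquad\text{where } c=(\ell+1)(\ell-1)!.
\]
\end{theorem}

\section{Calculating $s\beta s$}

\begin{proof}[Proof of Theorem~\ref{identity}]
Let $\tau$ transpose the last two positions. Every $\sigma\in S_k$ outside $S_\ell$ has the form
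$\rho\tau\rho'$ with $\rho,\rho'\in S_\ell$. Therefore
\begin{equation}\label{cosets}
\sgn(\sigma)\,s\sigma s=
\begin{cases}
\ell!\,s&\text{if }\sigma\in S_\ell,\\
-s\tau s&\text{if }\sigma\notin S_\ell.
\end{cases}
\end{equation}
Sum this over all $\sigma\in S_k$. The left side acts as zero, because it antisymmetrizes $\ell+1$
vectors in a module of rank $\ell$. On the right, the first case occurs $\ell!$ times and the second
$\ell\cdot\ell!$ times. Since $V^{\otimes k}$ is torsion free, we get
\[
s\tau s=(\ell-1)!\,s.
\]

Now multiply out \eqref{product}. Each term other than $1$ is $\pm z_{j_1}\cdots z_{j_m}$ with
$j_1>\cdots>j_m\geq2$, and this puts the $j_1$th factor from the right in the last position. So
\[
\beta=1+\sum_{\sigma\notin S_\ell}n_\sigma\sigma
\]
for some integers $n_\sigma$. As $k\geq3$, the product \eqref{product} contains the factor $1-z_3$,
which is killed by the ring homomorphism $\sgn\colon\Z[S_k]\to\Z$. Thus
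$\sum n_\sigma\sgn(\sigma)=-1$, and \eqref{cosets} gives
\[
s\beta s=\ell!\,s+s\tau s=\bigl(\ell!+(\ell-1)!\bigr)s=c\,s.\qedhere
\]
\end{proof}

\section{Realizing Theorem~\ref{identity} geometrically}

From now on homology has coefficients in $R$ unless stated otherwise. Spaces are pointed, connected,
of $CW$ type and localized at $p$. (If $X$ is not simply connected, make the constructions below on
the unlocalized complex. Then localize its higher smash powers, its suspensions and its loop
suspension, all of which are simple spaces.)

Smash powers and retracts of co-$H$-spaces are co-$H$-spaces, and all reduced homology classes of a
co-$H$-space $Z$ are primitive. Also, $Z$ is a retract of a suspension~\cite{Ganea}. So on reduced
homology, any integral linear combination of homomorphisms induced by maps $Z\to Z'$ is itself
induced by a map. We begin with the usual telescope splitting.

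\begin{lemma}\label{telescope}
Let $Z$ be a simply connected co-$H$-space. Suppose that a self-map of $Z$ induces $e$ on $\rH(Z)$,
and that $e^2=ne$ for an integer $n$ prime to $p$. Then there are maps
$Y\xrightarrow{\iota}Z\xrightarrow{r}Y$ with $r\iota\simeq1$ and $\im\iota_*=\im e$.
\end{lemma}

\begin{proof}
Since $n$ is a unit, $\rH(Z)=\im e\oplus\ker e$. On these summands $e$ acts as $(n,0)$ and $n-e$
acts as $(0,n)$. Let $Y$ and $Y'$ be the telescopes of self-maps inducing $e$ and $n-e$. In homology,
the canonical maps $Z\to Y$ and $Z\to Y'$ are the projections onto the two summands. Their sum
$Z\to Y\vee Y'$ is a homology isomorphism of simply connected $p$-local spaces, hence an
equivalence. Take for $\iota$ and $r$ the inclusion of and the projection onto the summand $Y$.
\end{proof}

Let $JZ$ be the James construction, the free topological monoid on the pointed space $Z$. It is
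equivalent to $\Omega\Sigma Z$ as an $H$-space~\cite{James1}. When $\rH(Z)$ is free, the
Bott--Samelson theorem~\cite{BS} identifies $H_*(JZ)$ naturally with the tensor algebra $T(\rH(Z))$.

Let $X$ be a co-$H$-space with $V=\rH(X)$ free, and let $k\geq2$. The coproduct $\Delta$ of
$H_*(JX)=T(V)$ is the algebra map for which $V$ is primitive. We use two classical maps
\[
J(X^{(k)})\xrightarrow{\ W\ }JX\xrightarrow{\ h\ }J(X^{(k)}).
\]
On primitive classes a Samelson product induces the graded commutator. So the $k$-fold right-normed
Samelson product of the inclusion $X\to JX$ is a map $X^{(k)}\to JX$ inducing the bracket
$\beta\colon V^{\otimes k}\to V^{\otimes k}\subset T(V)$. The map $W$ is its multiplicative extension.
The map $h$ is the James--Hopf map~\cite{James2},
\[
h(x_1\cdots x_n)=\prod_I x_I,\qquad x_I=x_{i_1}\wedge\cdots\wedge x_{i_k},
\]
where the subsets $I=\{i_1<\cdots<i_k\}$ of $\{1,\dots,n\}$ are taken in lexicographic order from
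the left.

\begin{proposition}\label{hopf}
The composite $hW$ induces the algebra map $T(\beta)$ on $T(V^{\otimes k})$.
\end{proposition}

\begin{proof}
Regard $T(V^{\otimes k})$ as a subalgebra of $T(V)$. The map $W_*$ is multiplicative and sends a
generator $u\in V^{\otimes k}$ to the primitive element $\beta(u)$. So it is enough to show that
$h_*$ fixes every product $w_1\cdots w_m$ of primitive elements $w_j\in V^{\otimes k}$ of $T(V)$.

We first evaluate $h_*$ on a word $a_1\cdots a_n$ with $a_i\in V$. On $X^n$, the map $h$ is the
pointwise product of the maps $x\mapsto x_I$. As the $a_i$ are primitive, the diagonal distributes
them among these factors in all possible ways. The factor indexed by $I$ contributes $1$ if it
receives no letter, the subword $a_I$ if it receives exactly the letters indexed by $I$, and $0$
otherwise. Hence
\[
h_*(a_1\cdots a_n)=\sum\pm\,a_{I_1}a_{I_2}\cdots,
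\]
with Koszul signs. The sum is over the partitions of $\{1,\dots,n\}$ into $k$-element blocks, listed
in order of their least elements. The first block always contains $1$. Collecting terms according to
that block gives
\begin{equation}\label{recursion}
h_*(ay)=\sum ay'\,h_*(y'')\qquad(a\in V,\ y\in T(V)),
\end{equation}
where $\sum y'\otimes y''$ is the component of $\Delta y$ in $V^{\otimes(k-1)}\otimes T(V)$.

Let $z=w_2\cdots w_m$. Since the $w_j$ are primitive, every term of $\Delta z$ other than
$1\otimes z$ has left factor of length at least $k$. So for $t\in V^{\otimes(k-1)}$, the component
of $\Delta(tz)=\Delta t\,\Delta z$ in $V^{\otimes(k-1)}\otimes T(V)$ is just $t\otimes z$. Now
\eqref{recursion} reads $h_*(atz)=at\,h_*(z)$. By linearity $h_*(w_1z)=w_1h_*(z)$, and induction on
$m$ finishes the proof.
\end{proof}

\begin{proposition}\label{step}
Let $X$ be a co-$H$-space such that $V=\rH(X)$ is as in Section~\ref{prelim}, and suppose that
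$c=(\ell+1)(\ell-1)!$ is prime to $p$. Then there is a simply connected co-$H$-space $Y$ with
$\rH(Y)\cong\Sigma^MV$ such that $JY$ is a homotopy retract of $JX$. If $\ell<p$, then
$Y\simeq\Sigma^MX$.
\end{proposition}

\begin{proof}
Permuting the coordinates of a smash power of $X$ by $\sigma$ induces $\pm\sigma$ in homology. So
every element of the integral group ring is induced by a self-map. Take $k=\ell+1$, let $g$ be a
self-map of $X^{(k)}$ inducing $s$, and put $e=s\beta$. Theorem~\ref{identity} says that $es=cs$.
Hence $e^2=ce$ and $\im e=\im s=\omega\otimes V$. Lemma~\ref{telescope} gives maps
$Y\xrightarrow{\iota}X^{(k)}\xrightarrow{r}Y$ with $r\iota\simeq1$ and
\[
\rH(Y)\cong\im\iota_*=\omega\otimes V\cong\Sigma^MV.
\]
Being a retract of $X^{(k)}$, the space $Y$ is a simply connected co-$H$-space. By
Proposition~\ref{hopf}, the composite
\[
JY\xrightarrow{J\iota}J(X^{(k)})\xrightarrow{\ W\ }JX\xrightarrow{\ h\ }J(X^{(k)})
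\xrightarrow{J(rg)}JY
\]
induces $T(r_*s\beta\iota_*)$. But $s\beta=e$ acts on $\im\iota_*$ as the unit $c$, so
$r_*s\beta\iota_*=c$. The composite is therefore a homology isomorphism, hence an equivalence, and
$JY$ is a homotopy retract of $JX$.

If $\ell<p$, then Lemma~\ref{telescope} also applies to $s$ on $X^{(\ell)}$, since $s^2=\ell!\,s$.
The resulting retract has reduced homology $R\omega$, so the Hurewicz theorem gives a map
$f\colon S^M\to X^{(\ell)}$ representing $\omega$. Then $(f\wedge1)_*$ maps $\rH(\Sigma^MX)$
isomorphically onto $\omega\otimes V=\im\iota_*$. Thus $r\circ(f\wedge1)\colon\Sigma^MX\to Y$ is an
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The module $V=\rH(X)$ is of finite type, and a torsion summand would give mod-$p$ homology in two
consecutive degrees. So $V$ is free, with a basis in the same degrees as one of $\rH(X;\Fp)$. In both
(i) and (ii), the number $(\ell+1)(\ell-1)!$ is prime to $p$.

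Put $Y_0=X$, and suppose that $Y_{i-1}$ is a co-$H$-space with reduced homology $\Sigma^{b_{i-1}}V$.
This module has rank $\ell$, lies in a single parity, and has degree sum $\ell b_{i-1}+M$.
Proposition~\ref{step} gives a co-$H$-space $Y_i$ such that $JY_i$ is a homotopy retract of
$JY_{i-1}$. Its reduced homology is $V$ shifted by
\[
b_{i-1}+(\ell b_{i-1}+M)=b_i.
\]
By induction, each $\Omega\Sigma Y_i$ is a homotopy retract of $\Omega\Sigma X$, and reducing the
homology mod $p$ gives (ii). When $\ell<p-1$, the last assertion of Proposition~\ref{step} shows
inductively that $Y_i\simeq\Sigma^{b_i}X$, which gives (i).
\end{proof}

\section{An application to stable homotopy groups}

The proof used only that $X$ is a co-$H$-space. So the consequence drawn in \cite{BW} for
suspensions holds in that generality, by the same argument.

\begin{corollary}
Let $X$ be a $p$-local co-$H$-space of finite type whose homology is as in
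Theorem~\ref{main}{\rm(i)}. If $b_i\geq j\geq2$, then $\pi_j^s(\Sigma X)$ is a direct summand of
$\pi_{j+b_i}(\Sigma X)$.
\end{corollary}

\begin{proof}
The retraction makes $\pi_{j+b_i}(\Sigma^{b_i+1}X)$ a summand of $\pi_{j+b_i}(\Sigma X)$. Since
$\Sigma^{b_i+1}X$ is $(b_i+1)$-connected, Freudenthal's theorem identifies this summand with
$\pi_j^s(\Sigma X)$.
\end{proof}

\end{document}
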